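# The sharp threshold for Gumbel extinction times in competing SIS epidemics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes and Luczak proved a Gumbel limit law for the extinction time of the weaker of two competing SIS epidemics, and conjectured the exact range of its validity near criticality. We determine that range. For two comparably supercritical strains we give a necessary and sufficient condition, allowing arbitrary initial states and rates that depend on the population size. The conjectured condition turns out to be sufficient but not necessary. We also extend the theorem to any number of strains, to invasion by a few infectives, and to the critical window. The proofs rest on one exact fact: measured on suitable random clocks, the extinction times of the strains are independent and have explicit laws.

## 1. The model and previous results

A population of size $N$ carries $k\ge2$ strains. Let $X_i(t)$ be the number infected with strain $i$, and let $S=1-\sum_jX_j/N$. The transitions are
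$$X_i\to X_i+1\ \text{ at rate }\lambda_iSX_i,\qquad X_i\to X_i-1\ \text{ at rate }\mu_iX_i .$$
Put $n_i=X_i(0)\ge1$ and $R_i=\lambda_i/\mu_i$. Let $\kappa_i$ be the extinction time of strain $i$, which is almost surely finite.

All parameters, including $k$, may depend on $N$. The rates stay in a fixed compact subset of $(0,\infty)$. We assume $R_1>1$ and $R_1>R_i$ for $i\ge2$, except that Theorem 6 allows $R_1=R_2$. Define
$$\delta=1-\frac1{R_1},\qquad K=N\delta,\qquad r=\lambda_1-\mu_1=\lambda_1\delta,$$
$$\varepsilon_i=1-\frac{R_i}{R_1},\qquad \eta_i=\mu_i\varepsilon_i,\qquad \theta_i=\frac{\lambda_i}{\lambda_1},\qquad \Lambda_i=\varepsilon_in_i\Big(\frac K{n_1}\Big)^{\theta_i}.$$
Thus $K$ is the endemic level of strain 1. When $k=2$ we write $\varepsilon,\eta,\theta,\Lambda$ for $\varepsilon_2,\eta_2,\theta_2,\Lambda_2$. The start is *macroscopic* if every $n_i\asymp N$.

Limits are as $N\to\infty$, and "whp" means with probability tending to 1. The letters $c,C$ denote positive constants, and $G$ is a standard Gumbel variable.

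**The best previous result.** Take $k=2$ and suppose that $n_1/N$ and $n_2/N$ have positive limits. Lopes and Luczak [1] proved
$$\eta\kappa_2-\log\Lambda\Rightarrow G \tag{1.1}$$
in two cases (we follow their arXiv version).

- The rates are fixed (their Theorem 2).
- $\mu_1=\mu_2=1$, $\lambda_1-\lambda_2=o(\lambda_1-1)$, and (their Theorem 4)
$$\frac{N(\lambda_1-\lambda_2)^3}{(\lambda_1-1)\log\log\big(N(\lambda_1-\lambda_2)^2\big)}\to\infty .$$

In the second case they conjectured that $N(\lambda_1-\lambda_2)^2\to\infty$ is necessary and sufficient for (1.1). They noted heuristically that a deterministic phase should exist whenever $N(\lambda_1-1)(\lambda_1-\lambda_2)\to\infty$. They left open the cases of more than two strains, of near-critical invasion by few infectives, and of the critical window.

**Related work.** For fixed rates, Barbour, Hamza, Kaspi and Klebaner [2] proved general results on escape from a boundary and on Gumbel absorption times. For a fixed endemic fraction, branching and diffusion approximations to the fixation probability appear in Parsons and Quince [3], in Kogan et al. [4], and, for a related SIR model, in Parsons et al. [5]. Invasion probabilities under vanishing selection are known for Cannings models, which have constant population size [6]. The one-strain process, which takes over after competitive exclusion, is treated in [7, 8]. I know of no earlier improvement of the near-critical condition in [1].

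## 2. New results

For two strains, we consider the condition
$$\limsup\varepsilon/\delta<1. \tag{2.1}$$
It says that $R_2-1\ge c(R_1-1)$, and it holds throughout the near-critical regime of [1]. Put
$$\chi=\frac{n_2}K\Big(\frac K{n_1}\Big)^{\theta},\qquad \Lambda'=\varepsilon n_1\Big(\frac K{n_2}\Big)^{1/\theta},$$
so that $\Lambda=K\varepsilon\chi$ and $\Lambda'=K\varepsilon\chi^{-1/\theta}$.

**Theorem 1 (sharp criterion).** *Let $k=2$ and assume (2.1). For arbitrary initial states, the following are equivalent.*

1. *$P(\kappa_2<\kappa_1)\to1$ and $\eta\kappa_2-\log\Lambda\Rightarrow G$.*
2. *$\min\{n_1\delta,\ n_2\delta,\ \Lambda,\ \Lambda'\}\to\infty$.*

*For a macroscopic start, condition 2 reads $N\varepsilon\,\delta^{\max(\theta,1/\theta)}\to\infty$.*

**Corollary 2.** *Suppose that $k=2$, $\mu_1=\mu_2=1$, $\lambda_1-\lambda_2=o(\lambda_1-1)$, and the start is macroscopic. Then (1.1) holds if and only if*
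$$N(\lambda_1-1)(\lambda_1-\lambda_2)\to\infty .$$

This proves the sufficiency half of the Lopes–Luczak conjecture and disproves the necessity half. For example, take $\lambda_1=2$ and $\lambda_2=2-N^{-a}$ with $a>0$. Then (1.1) was known for $a<1/3$ and conjectured to hold exactly for $a<1/2$. In fact it holds exactly for $a<1$.

The next theorem does not need (2.1) and places no restriction on $k$. Let $\varepsilon_*=\min_{i\ge2}\varepsilon_i$ and
$$\bar m(t)=\Big(e^{-rt}+\frac{n_1}K(1-e^{-rt})\Big)^{-1}.$$
Thus $n_1\bar m$ is the logistic curve of strain 1 on its own.

**Theorem 3 (any number of strains).** *Suppose that $n_1\ge cK$ and*
$$\sum_{i\ge2}\ \sup_{t\ge0}\ \frac{n_i}{n_1}\,\bar m(t)^{\theta_i-1}e^{-\eta_it/2}\le C. \tag{2.2}$$
*Let $T_-\le T_+$ satisfy $\varepsilon_*T_-\to\infty$ and $T_+=o(n_1\bar m(T_+))$. Then $\kappa_1>T_+$ whp. Moreover, uniformly over $I\subseteq\{2,\dots,k\}$ and $t_i\in[T_-,T_+]$,*
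$$P(\kappa_i\le t_i\text{ for all }i\in I)=\exp\Big(-\sum_{i\in I}\varepsilon_in_i\,\bar m(t_i)^{\theta_i}e^{-\eta_it_i}\Big)+o(1).$$

If $n_1\asymp K$ and $\sum_in_i=O(K)$, then $\bar m\asymp1$. In that case (2.2) is automatic, and the condition on $T_+$ is $T_+=o(K)$.

**Corollary 4.**

(a) *For fixed $k$, fixed rates and a macroscopic start, the variables $\eta_i\kappa_i-\log\Lambda_i$, $2\le i\le k$, converge jointly to independent standard Gumbel variables.*

(b) *Let $k=k(N)$ be arbitrary. Suppose that $n_1\asymp n_2\asymp K$, $\sum_in_i=O(K)$, $\varepsilon_2=\varepsilon_*=O(\delta)$ and $K\varepsilon_2\to\infty$. Then*
$$\sup_{t\ge0}\Big|P\big(\max_{i\ge2}\kappa_i\le t\big)-\exp\Big(-\sum_{i\ge2}\Lambda_ie^{-\eta_it}\Big)\Big|\to0 .$$

(c) *Let $k=2$ and $\mu_1=\mu_2$, with a macroscopic start and no assumption on $\varepsilon/\delta$. Put $L=\log(N\varepsilon(\delta+\varepsilon))$. There is a sequence $b_N$ with $\eta\kappa_2-b_N\Rightarrow G$ if and only if $L\to\infty$. One may then take $b_N=\log\big(\varepsilon n_2\bar m(L/\eta)^\theta\big)$.*

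Let $K_2=N(1-1/R_2)$ be the endemic level of strain 2.

**Theorem 5 (invasion).** *Let $k=2$. Assume (2.1), $K\varepsilon\to\infty$, $n_2\sim K_2$ and $n_1\varepsilon=O(1)$. Then*
$$P(\kappa_2<\kappa_1)\sim1-(R_2/R_1)^{n_1},$$
*even when the right side tends to zero. Conditionally on $\kappa_2<\kappa_1$, the law of*
$$\eta\kappa_2-\log(K_2\varepsilon)-\theta\log(K\varepsilon)$$
*is within $o(1)$, in Kolmogorov distance, of the law of $G-\theta\log\Gamma_J$. Here $J$ is $\mathrm{Bin}(n_1,\varepsilon)$ conditioned to be positive, $\Gamma_J$ is a sum of $J$ independent unit exponentials, and $G$ is independent of $\Gamma_J$.*

**Theorem 6 (critical window).** *Let $k=2$. Suppose that $K\delta,\ n_1\delta,\ n_2\delta\to\infty$, and that*
$$K\varepsilon\to\gamma\in[0,\infty),\qquad \chi\to\chi_0\in(0,\infty),\qquad \mu_i\to\nu_i .$$
*Put $D(x)=\nu_1(1-x)+\nu_2x$, and let $x_0\in(0,1)$ solve $x_0=\chi_0(1-x_0)^{\nu_2/\nu_1}$. Let $Z$ be the diffusion started at $x_0$ with generator*
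$$\frac{\nu_1\nu_2\,x(1-x)}{D(x)}\Big[f''(x)-\Big(\gamma+\frac{D'(x)}{D(x)}\Big)f'(x)\Big],$$
*and let $\zeta$ be its hitting time of $\{0,1\}$. Then*
$$\Big(\frac{\kappa_1\wedge\kappa_2}K,\ \mathbf 1_{\{\kappa_1<\kappa_2\}}\Big)\Rightarrow(\zeta,Z_\zeta),\qquad P(\kappa_1<\kappa_2)\to\frac{\int_0^{x_0}D(x)e^{\gamma x}\,dx}{\int_0^1D(x)e^{\gamma x}\,dx}.$$

Diffusions of this form are due to [3, 4, 5]. Theorem 6 proves convergence of the exclusion time itself, and it allows $\delta\to0$ subject to $N\delta^2\to\infty$.

**Conventions.** A factor $O_P(1)$ is a tight sequence of random variables that does not depend on $t$ or $i$. Our statements hold for arbitrary sequences of deterministic initial states. By subsequences and Skorokhod representation, they therefore apply to random states that satisfy the hypotheses in probability. We use this whenever we restart the chain.

## 3. Exact clocks and basic estimates

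Define
$$m_i(t)=\exp\int_0^t(\lambda_iS(v)-\mu_i)\,dv,\qquad M_i=\frac{X_i}{n_im_i},\qquad A_i(t)=\mu_i\int_0^t\frac{dv}{m_i(v)} .$$
Each $M_i$ is a nonnegative martingale starting at 1. Each *clock* $A_i$ is continuous and strictly increasing.

For a birth–death process with deterministic rates, the one-strain case of the next formula is due to Kendall [9]. The Riccati equation in the proof also drives the levels in the construction of Kurtz and Rodrigues [10]. We use the formula with rates that depend on the process itself. The independence is analogous to Knight's theorem on orthogonal martingales.

**Proposition 7.** *For every $N$, the variables $A_1(\kappa_1),\dots,A_k(\kappa_k)$ are independent, and*
$$P(A_i(\kappa_i)\le a)=\Big(\frac a{1+a}\Big)^{n_i},\qquad a>0 .$$
*In particular, $P(A_i(\kappa_i)\le a)\ge e^{-n_i/a}\ge 1-n_i/a$.*

*Proof.* Let $\sigma=\inf\{t:A_i(t)=a\}$, which may be infinite. For $t\le\sigma$ put
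$$w=m_i\,(a-A_i),\qquad q=\frac w{1+w}\in[0,1).$$
These processes are adapted and absolutely continuous. We have $w'=(\lambda_iS-\mu_i)w-\mu_i$, and hence $q'=(1-q)(\lambda_iSq-\mu_i)$.

Set $Y_i^a(t)=q(t\wedge\sigma)^{X_i(t\wedge\sigma)}$, with $0^0=1$. Before $\sigma\wedge\kappa_i$, its drift is
$$X_iq^{X_i-1}\big[q'+\lambda_iSq(q-1)+\mu_i(1-q)\big]=0,$$
and afterwards it is constant. So $Y_i^a$ is a bounded martingale. Its final value is 1 if $\kappa_i\le\sigma$, and 0 otherwise. Therefore
$$Y_i^a(t)=P(A_i(\kappa_i)\le a\mid\mathcal F_t). \tag{3.1}$$

The martingales $Y_1^{a_1},\dots,Y_k^{a_k}$ have finite variation and no common jumps. Their product is thus a bounded martingale. Equating its initial value with the expectation of its final value proves the proposition. ∎

Write $m=m_1$. All the clocks are determined by $m$, because
$$m_i=m^{\theta_i}e^{-\eta_it},\qquad X_i=n_iM_i\,m^{\theta_i}e^{-\eta_it},\qquad (\log m)'=r\Big(1-\frac1K\sum_iX_i\Big). \tag{3.2}$$
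The first identity is a pathwise form of the deterministic first integral used in [1].

If $R_i>1$, put $r_i=\lambda_i-\mu_i$ and $K_i=N(1-1/R_i)$. Then $(\log m_i)'=r_i(1-\sum_jX_j/K_i)$. Variation of constants gives
$$\frac1{m_i(t)}=e^{-r_it}+\frac{n_i}{K_i}\int_0^tr_ie^{-r_i(t-v)}\big(M_i(v)+Q_i(v)\big)\,dv,\qquad Q_i=\sum_{j\ne i}\frac{X_j}{n_im_i}. \tag{3.3}$$
In particular,
$$\inf_{[0,t]}M_i\ge\tfrac12\quad\Longrightarrow\quad m_i(t)\le2\Big(e^{-r_it}+\frac{n_i}{K_i}(1-e^{-r_it})\Big)^{-1}. \tag{3.4}$$

**Lemma 8.** *Let $T=T(N)$ be deterministic. If $A_i(T)/n_i\to0$ in probability, then $\sup_{t\le T}|M_i(t)-1|\to0$ in probability. In particular, $\kappa_i>T$ whp.*

*Proof.* We have
$$d\langle M_i\rangle=\frac{(\lambda_iS+\mu_i)X_i}{(n_im_i)^2}\,dt\le \frac C{n_i}M_i\,dA_i .$$
Fix $a>0$ and $\xi\in(0,1)$. Stop when $A_i\ge an_i$ or $|M_i-1|\ge\xi$. The stopped bracket is at most $Ca$, so Doob's inequality gives
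$$P\big(\sup_{t\le T}|M_i-1|>\xi\big)\le Ca/\xi^2+P(A_i(T)\ge an_i).$$
Let $N\to\infty$ and then $a\to0$. ∎

**Lemma 9 (lower barrier).** *Let $\ell,g$ be positive deterministic functions, with $\ell$ continuous and piecewise $C^1$. Suppose that $\ell(0)\le1$, that $(\log\ell)'\le r(1-g/K)$, and that*
$$n_i\,\ell(t)^{\theta_i}e^{-\eta_it}\le\pi_i\,g(t)\qquad(1\le i\le k,\ t\ge0),$$
*where $\sum_i\pi_i\le C$. Then $\sup_{t\ge0}\ell(t)/m(t)=O_P(1)$.*

*Proof.* The maximal inequality for nonnegative martingales shows that $B=\sup_t\sum_i\pi_iM_i(t)$ is $O_P(1)$. Put $\theta_*=\min_i\theta_i\ge c$ and $b=(1+B)^{-1/\theta_*}$.

Whenever $m\le b\ell$, (3.2) gives $\sum_iX_i\le b^{\theta_*}Bg<g$, and so $(\log(m/\ell))'>0$. Since $m(0)/\ell(0)\ge1$, the ratio $m/\ell$ never falls below $b$. ∎

**Lemma 10 (early extinction).**

(i) *If $n_i\le Ct$ and $\delta t\le C$, then $P(\kappa_i\le t)\ge c$.*

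(ii) *If $N\delta^2\le C$, then $P(\kappa_i\le2\sqrt N)\ge c$ for every initial state.*

*Proof.* (i) Since $\lambda_i-\mu_i\le\lambda_i\delta$, we have $m_i\le C$ on $[0,t]$. Thus $A_i(t)\ge ct$, and Proposition 7 applies.

(ii) By Jensen's inequality, $y=EX_i/N$ satisfies $y'\le\lambda_iy(\delta-y)$. Hence $y(t)\le\delta+1/(\lambda_it)$. It follows that $X_i(\sqrt N)\le C\sqrt N$ with probability at least $1/2$. Restart at that time and use (i). ∎

## 4. Proof of Theorem 3

The function $\bar m$ moves monotonically from 1 to $K/n_1\le C$. Its explicit formula gives
$$\bar m\le C,\qquad \bar m(t)\le C\bar m(v)\ \ (v\le t),\qquad |(\log\bar m)'(t)|\le\frac{Cr}{e^{rt}-1}\le\frac Ct. \tag{4.1}$$

**Step 1: $m$ is comparable with $\bar m$.** Apply Lemma 9 with $\ell=\bar m$ and $g=n_1\bar m$. Take $\pi_1=1$, and for $i\ge2$ take $\pi_i$ to be the $i$th summand in (2.2). This gives $\bar m/m\le O_P(1)$. By (4.1),
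$$\frac{A_1(T_+)}{n_1}\le O_P(1)\,\frac{T_+}{n_1\bar m(T_+)}=o_P(1).$$
By Lemma 8, $M_1=1+o_P(1)$ uniformly on $[0,T_+]$, and $\kappa_1>T_+$ whp. By (3.4), whp $m\le2\bar m$ on this interval.

**Step 2: $m$ is asymptotic to $\bar m$.** By Step 1 and (2.2), on $[0,T_+]$ we have
$$Q_1(v)=\sum_{i\ge2}\frac{n_i}{n_1}M_i\,m^{\theta_i-1}e^{-\eta_iv}\le O_P(1)\sum_{i\ge2}\pi_iM_i\,e^{-\eta_iv/2}\le O_P(1)\,e^{-c\varepsilon_*v}.$$
The weight $e^{-r(t-v)}$ in (3.3) increases with $v$. So the weighted average of the decreasing function $e^{-c\varepsilon_*v}$ over $[0,t]$ is at most its ordinary average, which is at most $1/(c\varepsilon_*t)$. Consequently
$$\Big|\frac{\bar m(t)}{m(t)}-1\Big|\le\sup_{[0,T_+]}|M_1-1|+\frac{O_P(1)}{\varepsilon_*t}=o_P(1)$$
uniformly on $[T_-/2,T_+]$.

**Step 3: the clocks are asymptotically deterministic.** For $i\ge2$ and $t\in[T_-,T_+]$, put $a_i(t)=e^{\eta_it}/(\varepsilon_i\bar m(t)^{\theta_i})$. Then $a_i(t)\to\infty$ uniformly, and
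$$\frac{A_i(t)}{a_i(t)}=\int_0^t\eta_ie^{-\eta_i(t-v)}\Big(\frac{\bar m(t)}{m(v)}\Big)^{\theta_i}dv .$$
The last factor of the integrand is at most $O_P(1)$ on $[0,t]$. By Step 2 and (4.1), it is uniformly $1+o_P(1)$ on the range $t-v\le\sqrt{t/\varepsilon_*}$, whose length is $o(t)$. This range carries weight at least $1-e^{-c\sqrt{\varepsilon_*t}}$. Hence $A_i(t)/a_i(t)=1+o_P(1)$, uniformly in $i$ and $t$.

**Step 4: conclusion.** We have $\{\kappa_i\le t_i\}=\{A_i(\kappa_i)\le A_i(t_i)\}$. Choose $\xi\to0$ slowly enough that whp all the ratios in Step 3 lie in $[1-\xi,1+\xi]$. By Proposition 7, up to $o(1)$ the required probability lies between the two numbers
$$\prod_{i\in I}\Big(1+\frac1{(1\pm\xi)a_i(t_i)}\Big)^{-n_i}=\exp\Big(-(1+o(1))\sum_{i\in I}\frac{n_i}{a_i(t_i)}\Big).$$
Finally, $e^{-(1+o(1))x}-e^{-x}\to0$ uniformly in $x\ge0$. ∎

## 5. Proof of Theorem 1 and Corollary 2

Under (2.1), $r_2=\mu_2R_1(\delta-\varepsilon)\asymp\delta$ and $K_2\asymp K$. Put
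$$s=\frac\eta\theta=\frac{\mu_1\varepsilon}{1-\varepsilon}=r-\frac{r_2}\theta,\qquad \rho=\frac{r+s}2 .$$
Then $r-\rho=\rho-s\asymp\delta$. Lemma 9 applies with $g=K(1-\rho/r)\asymp K$ and
$$\ell(t)=\min\Big\{e^{\rho t},\ \frac K{n_1},\ \Big(\frac K{n_2}\Big)^{1/\theta}e^{st}\Big\}, \tag{5.1}$$
because $(\log\ell)'\le\rho$, $n_1\ell\le K$ and $n_2\ell^\theta e^{-\eta t}\le K$.

Bound $\ell^{-1}$ and $\ell^{-\theta}$ by the sums of their three possible values, and integrate. With $t^\circ=\min(t,1/\varepsilon)$, we obtain for all $t$
$$\frac{A_1(t)}{n_1}\le O_P(1)\Big[\frac1{n_1\delta}+\frac tK+\frac{t^\circ\chi^{1/\theta}}K\Big], \tag{5.2}$$
$$\frac{A_2(t)}{n_2}\le O_P(1)\Big[\frac1{n_2\delta}+\frac tK+\frac{t^\circ e^{\eta t}}{K\chi}\Big]. \tag{5.3}$$
These bounds also hold when $\varepsilon=0$. When $\varepsilon>0$, their last terms are at most $1/\Lambda'$ and $e^{\eta t}/\Lambda$ respectively.

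### Sufficiency

Assume condition 2. Then $K\delta\ge K\varepsilon\ge\min(\Lambda,\Lambda')\to\infty$.

*The case $n_1\asymp K$, $n_2=O(K)$.* Fix $x\in\mathbb R$ and put $t=(\log\Lambda+x)/\eta$. Then $\varepsilon t\to\infty$, so $rt\to\infty$ and $\bar m(t)\sim K/n_1$. Also $\Lambda\le CK\varepsilon$, so $t=o(K)$. Theorem 3 gives
$$P(\kappa_2\le t)\to e^{-e^{-x}},\qquad P(\kappa_1>t)\to1 .$$
Since $x$ is arbitrary, condition 1 follows.

*The general case.* We reduce to the previous case by restarting at time
$$h=\frac1r+\max\Big\{0,\ \frac{\log(K/n_1)}\rho,\ \frac{\log\chi}\eta\Big\}.$$
Note that $\ell(h)=K/n_1$. We claim that
$$h=o(K),\qquad e^{\eta h}=o(\Lambda). \tag{5.4}$$

For large $N$ we have $n_1\delta\ge1$ and $\Lambda'\ge1$. These give $K/n_1\le K\delta$ and $\chi\le(K\varepsilon)^\theta$, which proves the first claim.

For the second claim, $e^{\eta/r}\le C$, and both $1/\Lambda$ and $\chi/\Lambda=1/(K\varepsilon)$ tend to zero. For the remaining term, put $\phi=s/\rho\in(0,1)$. Then
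$$\frac{(K/n_1)^{\eta/\rho}}\Lambda=\Lambda^{-(1-\phi)}(n_2\delta)^{-\phi}(\delta/\varepsilon)^\phi\to0,$$
because $\phi\le C\varepsilon/\delta$ makes the last factor bounded. This proves (5.4).

By (5.2)–(5.4) and Lemma 8, $M_1$ and $M_2$ are uniformly $1+o_P(1)$ on $[0,h]$. Lemma 9 and (3.4) then show that $X_1(h)/K$ and its reciprocal are $O_P(1)$. By (3.2), the value of $\chi$ at the new state is
$$\frac{X_2(h)}K\Big(\frac K{X_1(h)}\Big)^\theta=\chi e^{-\eta h}(1+o_P(1)).$$
Since $\chi e^{-\eta h}\le1$, we get $X_2(h)=O_P(K)$. The new value of $\Lambda$ is $\Lambda e^{-\eta h}(1+o_P(1))$, which tends to infinity.

The previous case now gives $\kappa_2<\kappa_1$ whp and $\eta(\kappa_2-h)-\log(\Lambda e^{-\eta h})\Rightarrow G$. This is condition 1.

### Necessity

Assume condition 1. Since $\kappa_2\ge0$ and $G$ is unbounded below, $\Lambda\to\infty$. Hence
$$\varepsilon\,(\kappa_1\wedge\kappa_2)\to\infty\quad\text{in probability}. \tag{5.5}$$

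If $n_i\delta$ were bounded along a subsequence, Lemma 10(i) with $t=1/\delta$ would contradict (5.5). If $K\delta=N\delta^2$ were bounded along a subsequence, Lemma 10(ii) would contradict (5.5). So $n_1\delta,\ n_2\delta,\ K\delta\to\infty$.

Suppose that $\Lambda'\le C$ along a subsequence. Then $\chi^{1+1/\theta}=\Lambda/\Lambda'\to\infty$. The time
$$T=1/\delta+K\chi^{-1/\theta}$$
satisfies $T=o(K)$ and $\varepsilon T\le C$. By (5.3) and Lemma 8, whp $M_2\ge1/2$ on $[0,T]$.

On this event, (3.4) gives $m_2\le CK/n_2$ on $[1/\delta,T]$. On the same interval, therefore,
$$m=(m_2e^{\eta t})^{1/\theta}\le C(K/n_2)^{1/\theta}=CK\chi^{-1/\theta}/n_1 .$$
So $A_1(T)\ge cn_1$ whp. Proposition 7 yields $P(\kappa_1\le T)\ge e^{-1/c}-o(1)$, which contradicts (5.5). Thus $\Lambda'\to\infty$.

For a macroscopic start, $\Lambda\asymp N\varepsilon\delta^\theta$, $\Lambda'\asymp N\varepsilon\delta^{1/\theta}$ and $n_i\delta\asymp K\ge\min(\Lambda,\Lambda')$. This gives the last assertion of the theorem. ∎

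*Proof of Corollary 2.* Here $\theta=1-\varepsilon$ and $\varepsilon=o(\delta)$, so $\varepsilon\log\delta\to0$. Therefore
$$\Lambda\asymp\Lambda'\asymp N\varepsilon\delta\asymp N(\lambda_1-1)(\lambda_1-\lambda_2).$$
Sufficiency follows from Theorem 1. Conversely, (1.1) alone forces $\Lambda\to\infty$, as above. ∎

## 6. Proof of Theorem 5

Put $p=1-(1-\varepsilon)^{n_1}\asymp n_1\varepsilon$. Since $p$ may tend to zero, all exceptional events must have probability $o(p)$. With $s$ as in Section 5, set
$$\omega=(K\varepsilon)^{1/4},\qquad T=\frac{\log\omega}s,\qquad \xi=\max\Big\{\frac1\omega,\ \Big|\frac{n_2}{K_2}-1\Big|\Big\}\to0 .$$
Let $\beta$ be the first time at which $|M_2-1|\ge\xi$ or $X_1\ge\xi K$.

Before $\beta$, we have $(\log m_2)'=r_2\big[1+O(\xi)-(1+O(\xi))m_2\big]$. Since $m_2(0)=1$, it follows that on $[0,\beta]$
$$m_2=1+O(\xi),\qquad m=e^{st}(1+O(\xi)),\qquad A_1(t)=a_*(1-e^{-st})(1+O(\xi)). \tag{6.1}$$
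Here $a_*=\mu_1/s=(1-\varepsilon)/\varepsilon$, and the implied constants are deterministic.

**Step 1: the event $\mathcal B=\{\beta\le T,\ X_1(\beta)>0\}$ has probability $o(p)$.**

If $\beta\le T$ and $X_1(\beta)\ge\xi K$, then $M_1(\beta)\ge c\xi K/(n_1\omega)$. By the maximal inequality, this has probability at most $Cn_1\omega^2/K=o(p)$.

It remains to treat the exit of $M_2$. Before $\beta$, this martingale makes jumps of size $O(1/K)$ at total rate $O(K)$. So for $|z|\le K$ the process
$$U(t)=\exp\big(z(M_2(t\wedge\beta)-1)-Cz^2t/K\big)$$
is a supermartingale. It has finite variation and no jumps in common with $Y_1^a$. Hence $U\cdot(1-Y_1^a)$ is also a supermartingale.

Let $\mathcal D_t=\{\beta\le t,\ |M_2(\beta)-1|\ge\xi\}$ for $t\ge1$. Take $z=\pm\sqrt{K/t}$, stop at $\beta\wedge t$, and use (3.1). This gives
$$P\big(\mathcal D_t,\ A_1(\kappa_1)>a\big)\le Ce^{-\xi\sqrt{K/t}}\,P(A_1(\kappa_1)>a)\le\frac{Ct^2}{\xi^4K^2}\cdot\frac{n_1}a .$$
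Using $U$ alone gives $P(\mathcal D_1)\le C/(\xi^4K^2)$.

If $t<\beta\le2t$ and $X_1(\beta)>0$, then (6.1) gives $A_1(\kappa_1)>A_1(t)\ge c\min(t,1/\varepsilon)$. Sum over $t=1,2,4,\dots$ with $t\le T$. The contribution to $P(\mathcal B)$ is at most
$$\frac C{\xi^4K^2}\Big(1+n_1\sum_t(t+\varepsilon t^2)\Big)\le\frac{Cn_1\varepsilon T^2}{\xi^4K^2}\le Cp\,\frac{\log^2(K\varepsilon)}{K\varepsilon}=o(p).$$

**Step 2: survival to time $T$.** Let $\mathcal E=\{\beta>T,\ X_1(T)>0\}$. Outside $\mathcal E\cup\mathcal B$ we have $X_1(\beta\wedge T)=0<X_2(\beta\wedge T)$, so $\kappa_1<\kappa_2$. By (6.1),
$$\{A_1(\kappa_1)>a_*(1+C\xi)\}\setminus\mathcal B\ \subseteq\ \mathcal E\ \subseteq\ \{A_1(\kappa_1)>a_*(1-C\xi)\}.$$
Since $a_*/(1+a_*)=1-\varepsilon$, Proposition 7 gives $P(\mathcal E)\sim p$.

**Step 3: the size at time $T$.** Put $V=\varepsilon X_1(T)/\omega$. Fix $z>0$ and take $a=a_*+1/(z\varepsilon)$. On $\mathcal E$, (6.1) gives
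$$m(T)(a-A_1(T))=(1+o(1))\frac{\omega}{z\varepsilon},\qquad\text{so}\qquad Y_1^a(T)=e^{-(1+o(1))zV}.$$
Outside $\mathcal E\cup\mathcal B$ we have $Y_1^a(\beta\wedge T)=1$, because $A_1(\beta\wedge T)<a$ for large $N$. Optional stopping yields
$$E\big[1-e^{-zV};\mathcal E\big]=1-\Big(1-\frac{\varepsilon z}{1+z}\Big)^{n_1}+o(p)=p\,E\big[1-e^{-z\Gamma_J}\big]+o(p).$$
Since $EJ=n_1\varepsilon/p\le C$, we may pass to a subsequence along which $\theta$ and the law of $J$ converge. Given $\mathcal E$, the variable $V$ then has the same limit law as $\Gamma_J$. This law is carried by $(0,\infty)$.

**Step 4: restart.** On $\mathcal E$ we have $X_1(T)=V\omega/\varepsilon$ and $X_2(T)\sim K_2$. At this state,
$$X_1\delta\ge V\omega,\qquad X_2\delta\ge cK\varepsilon,\qquad \Lambda'\asymp V\omega,\qquad \Lambda\sim K_2\varepsilon\Big(\frac{K\varepsilon}{V\omega}\Big)^\theta .$$
All four quantities tend to infinity in conditional probability, so Theorem 1 applies.

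It shows that $\{\kappa_2<\kappa_1\}$ and $\mathcal E$ differ by an event of probability $o(p)$. It also shows that, given $\mathcal E$,
$$\eta(\kappa_2-T)-\log(K_2\varepsilon)-\theta\log(K\varepsilon)+\theta\log V+\theta\log\omega$$
converges to a Gumbel variable independent of the limit of $V$. Since $\eta T=\theta\log\omega$, we obtain the stated law.

Every subsequential limit law is continuous, so the approximation holds in Kolmogorov distance. ∎

## 7. Proof of Theorem 6

Here $\varepsilon/\delta\to0$, so (5.1)–(5.3) are available. Also $\eta=O(1/K)$ and $\theta\to\theta_0=\nu_2/\nu_1$. Write $x_i=X_i/K$, and let $\mathcal L$ be the generator of the chain.

**Step 1: the initial transient.** Let $t_0=\sqrt N$. Then $t_0=o(K)$ and $\delta t_0=\sqrt{K\delta}\to\infty$. By (5.2), (5.3) and Lemma 8, both $M_i$ are uniformly $1+o_P(1)$ on $[0,t_0]$. With $u=n_1m/K$, on this interval we have
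$$x_1=(1+o_P(1))u,\qquad x_2=(1+o_P(1))\chi u^\theta,\qquad (\log u)'=r(1-x_1-x_2).$$

For large $N$, $e^{\rho t_0/2}\ge K\delta\ge K/n_1$, so $\ell(t_0/2)\asymp K/n_1$. Lemma 9 and (3.4) give $\log u(t_0/2)=O_P(1)$.

The increasing function $u+\chi_0u^{\theta_0}$ equals 1 at $u=1-x_0$. Outside any fixed neighbourhood of this point, whp $\log u$ moves towards it at speed at least $cr$. Since $rt_0\to\infty$, we get $(x_1,x_2)(t_0)\to(1-x_0,x_0)$ in probability. Restarting at $t_0$, we may assume that this convergence holds at time 0.

**Step 2: the total stays near $K$.** Let $y=x_1+x_2-1$. Its drift is $-ry(x_1+\theta x_2)-\eta x_2$. While $|y|\le1/2$, it makes jumps $\pm1/K$ at total rate $O(K)$. In this region,
$$\mathcal Ly^2\le-c\delta y^2+C/K,\qquad \mathcal Ly^4\le Cy^2/K+C/K^3 .$$
Fix $T>0$ and $\xi\in(0,1/2)$. Let $\sigma$ be the minimum of $TK$ and the first time at which $|y|\ge\xi$. The first inequality gives
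$$\frac1K\,E\int_0^\sigma y^2\,dt\le \frac{C(1+T)}{K\delta}\to0 .$$
The second then gives $Ey(\sigma)^4\to0$. Hence $\sup_{t\le TK}|y(t)|\to0$ in probability.

**Step 3: the diffusion limit in the interior.** Put
$$H=\log x_2-\theta\log x_1,\qquad \psi(x)=\log x-\theta_0\log(1-x).$$
While $H$ stays in a fixed bounded interval and $|y|\le1/2$, both $x_i$ are bounded away from 0 and $\infty$. There the jumps of $H$ are $O(1/K)$. By Taylor expansion, the drift and variance rate of $H(K\,\cdot)$ are, up to $O(1/K)$,
$$-K\eta-\frac{\lambda_2S+\mu_2}{2x_2}+\theta\,\frac{\lambda_1S+\mu_1}{2x_1}\qquad\text{and}\qquad\frac{\lambda_2S+\mu_2}{x_2}+\theta^2\,\frac{\lambda_1S+\mu_1}{x_1}.$$

By Step 2, $\lambda_iS=\nu_i+o_P(1)$ and $(x_1,x_2)=(1-x,x)+o_P(1)$, where $x=\psi^{-1}(H)$. Up to a uniform $o_P(1)$, the two coefficients are therefore
$$-\nu_2\Big(\gamma+\frac1x-\frac1{1-x}\Big)\qquad\text{and}\qquad2\nu_2\psi'(x).$$
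Since $\psi'(x)=D(x)/(\nu_1x(1-x))$, Itô's formula shows that these are the coefficients of $\psi(Z)$.

We use the standard diffusion approximation theorem [11, Theorem 7.4.1], localized to bounded intervals. It gives convergence in law when the initial values converge, the jumps vanish uniformly, and the drift and bracket agree asymptotically with those of a well-posed diffusion with continuous coefficients. Our limiting coefficients are smooth and nondegenerate on bounded intervals. So for each large fixed $L$, the time and side of exit of $H(K\,\cdot)$ from $(-L,L)$ converge jointly to those of $\psi(Z)$.

The diffusion $Z$ has scale density $D(x)e^{\gamma x}$ and speed density of order $1/(x(1-x))$. Its Green function is $O(x(1-x))$, so $E\zeta<\infty$. The scale density also shows that $P(Z_\zeta=1)$ is the ratio stated in the theorem.

Now let $L\to\infty$ sufficiently slowly with $N$. We obtain stopping times $\sigma_N$, at which whp both strains are present, such that
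$$\big(\sigma_N/K,\ x_1(\sigma_N),\ x_2(\sigma_N)\big)\Rightarrow(\zeta,\ 1-Z_\zeta,\ Z_\zeta).$$

**Step 4: absorption.** It remains to show that a strain of size $o(K)$ dies first, and does so in time $o(K)$.

Suppose that $n_i/K\to1$ and $n_j/K\to0$, where $\{i,j\}=\{1,2\}$. Put $t=\sqrt{n_jK}=o(K)$. If $i=1$ then $\chi\to0$, and if $i=2$ then $\chi\to\infty$. In either case, (5.2) or (5.3) gives $A_i(t)/n_i=o_P(1)$.

By Lemma 8 and (3.4), whp $\kappa_i>t$ and $m_i\le C$ on $[0,t]$. Since $\eta t\to0$, (3.2) then gives $m_j\le C$ on $[0,t]$, so $A_j(t)\ge ct$. By Proposition 7,
$$P(\kappa_j>t)\le n_j/(ct)+o(1)\to0 .$$
Restarting at $\sigma_N$ completes the proof. ∎

## 8. Proof of Corollary 4

**(a)** Apply Theorem 3 with $t_i=(\log\Lambda_i+z_i)/\eta_i$ for fixed real $z_i$. These times are of order $\log N$, and $\bar m(t_i)\sim K/n_1$. The limiting joint distribution function is $\exp(-\sum_ie^{-z_i})$.

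**(b)** Here $\Lambda_i\asymp\varepsilon_in_i$ uniformly in $i$. Take
$$T_-=\frac{\log\Lambda_2}{2\eta_2},\qquad T_+=\sqrt{K/\varepsilon_2}=o(K).$$
Since $rT_-\to\infty$, we have $\bar m\sim K/n_1$ uniformly on $[T_-,T_+]$. Theorem 3 gives the assertion on that interval.

At $T_-$, the sum $\sum_i\Lambda_ie^{-\eta_it}$ is at least $\Lambda_2^{1/2}\to\infty$. At $T_+$, it is at most $CK\varepsilon_2e^{-c\sqrt{K\varepsilon_2}}\to0$. Monotonicity in $t$ covers all other times.

**(c)** Here $\theta=1-\varepsilon$ and $1/\bar m(t)\le1+\lambda_1t$. Thus
$$\bar m(t)^{\theta-1}e^{-\eta t/2}\le\big((1+\lambda_1t)e^{-\mu_1t/2}\big)^\varepsilon\le C,$$
so (2.2) holds. Also $\bar m(t)\asymp\delta+1/t$ for $t\ge1$.

Suppose that $L\to\infty$, and let $t_0=L/\eta$. Then
$$c(\delta+\varepsilon)/L\le\bar m(t_0)\le C(\delta+\varepsilon),\qquad c\le\bar m(t_0)^{-\varepsilon}\le(CL/\varepsilon)^\varepsilon\le CL .$$
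Hence the stated centring satisfies $b_N=L+O(\log L)$. For fixed $x$, the time $t=(b_N+x)/\eta$ satisfies $t\sim t_0$, so $\bar m(t)\sim\bar m(t_0)$ by (4.1). Moreover,
$$\varepsilon t\to\infty,\qquad \frac t{n_1\bar m(t)}\le CL^2e^{-L}\to0 .$$
Theorem 3 gives $P(\kappa_2\le t)\to e^{-e^{-x}}$.

Conversely, $\eta\kappa_2-b_N\Rightarrow G$ forces $b_N\to\infty$, so $\varepsilon\kappa_2\to\infty$ in probability. Suppose that $N\varepsilon(\delta+\varepsilon)\le C$ along a subsequence. After passing to a further subsequence, one of two cases holds.

- *$N\delta^2$ is bounded.* Since $\varepsilon\sqrt N\le C$, Lemma 10(ii) gives a contradiction.
- *$N\delta^2\to\infty$.* Then $K\varepsilon\le C$, $\varepsilon=o(\delta)$ and $\chi\asymp\delta^{-\varepsilon}\asymp1$. Along a further subsequence Theorem 6 applies, and it gives $P(\kappa_2\le CK)\ge c$. Since $K\varepsilon\le C$, this is again a contradiction. ∎
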